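# Heisenberg Chains with Weak Ising Interchain Coupling: A Proof That the Critical Coupling Vanishes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arrays of isotropic antiferromagnetic Heisenberg chains of half-odd-integer spin, coupled by Ising exchange of relative strength $R$, are shown to have Néel order for every $R>0$, at zero and at low temperature. The result holds for nearest-neighbor coupling on the cubic lattice, and for a plane of chains whose coupling has an arbitrarily weak inverse-square tail. For the strictly nearest-neighbor plane we prove that the staggered susceptibility is infinite at every $R$. No large spin, large coordination number or exact solution is used. The case of isotropic interchain exchange is not settled.

## I. INTRODUCTION

A single Heisenberg chain has no long range order, but for half-odd-integer spin it is on the verge of ordering. Affleck, Gelfand and Singh [1] asked whether any interchain coupling, however weak, is enough to order an array of such chains. They argued that the answer depends on microscopic details. For the $S=1/2$ square lattice their series expansions suggested a critical ratio $R_c\lesssim0.02$. No calculation of finite order can distinguish a small $R_c$ from zero. We know of no published proof that $R_c=0$ for an array of isotropic chains.

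Here we give such a proof when the weak bonds are of Ising type. Label sites by $r=(x,y)$, where $x\in\mathbb Z_N$ runs along a chain, $y\in\mathbb Z_N^\nu$ labels the chain, and $N$ is even. With $\sigma_r=(-1)^{x+y_1+\dots+y_\nu}S^z_r$, the Hamiltonian is

$$
H=\sum_{x,y}\mathbf S_{x,y}\cdot\mathbf S_{x+1,y}-R\sum_x\sum_{\{y,y'\}}K(y-y')\,\sigma_{x,y}\,\sigma_{x,y'} .
\tag{1.1}
$$

The function $K\ge0$ is even and summable, and is periodized on the torus. Neighboring chains thus have the antiferromagnetic coupling $RK\,S^zS^z$. We single out two cases.

- **(a)** $\nu\ge2$, with $K=1$ for nearest neighbors and $K=0$ otherwise. The cubic lattice is $\nu=2$.
- **(b)** A plane of chains, $\nu=1$, with $K(y)=\delta_{|y|,1}+\kappa|y|^{-s}$, where $\kappa>0$ and $1<s\le2$.

Let $\bar\sigma=N^{-\nu-1}\sum_r\sigma_r$.

**Theorem 1.** *Let $S$ be half-odd-integer and $R>0$. In cases (a) and (b) there are $m_0,T_0>0$ and $N_0$ such that $\langle\bar\sigma^2\rangle\ge m_0^2$ for all $0\le T\le T_0$ and all even $N\ge N_0$. In particular $R_c=0$.*

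The main step concerns one chain of the array and holds for any $K$. Let $\beta=1/T$, let $G(x,\tau)=\langle\sigma_{x,0}(\tau)\sigma_{0,0}\rangle$ be the imaginary-time correlation along that chain, and put

$$
\Gamma_{\beta,N}(L)=\sum_{x,x'=1}^L\int_0^L\!\!\int_0^L G(x-x',|\tau-\tau'|)\,d\tau\,d\tau' .
\tag{1.2}
$$

**Theorem 2.** *Let $S$ be half-odd-integer, and let $R\ge0$ and $K$ be arbitrary. Fix any sequence along which $\beta,N\to\infty$, and let $\Gamma(L)=\limsup\Gamma_{\beta,N}(L)$. Then for every $A$ the ratio $\Gamma(L)/(L^2\ln^AL)$ is unbounded as $L$ runs through the powers of two.*

All staggered correlations of (1.1) are nonnegative (Sec. III A), so $\Gamma_{\beta,N}(L)/L^2$ is at most the staggered susceptibility. Theorem 2 therefore excludes a disordered phase of finite susceptibility at every $R$, including in the nearest-neighbor plane.

These results decide the question of Ref. [1] for (1.1). They do not decide it for the Hamiltonian studied numerically there, whose interchain bonds are isotropic.

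Section II reviews earlier arguments and reduces Theorem 1 to Theorem 2. Section III proves Theorem 2. Throughout, $c$ and $C$ are positive constants that may depend on $S$, $R$ and $K$, but not on $\beta$, $N$ or $L$.

## II. THEORETICAL ARGUMENTS

### A. Chain Mean Field Theory and the Renormalization Group

Chain mean field theory [2,3] predicts order whenever the susceptibility of a decoupled chain is infinite. As stressed in Ref. [1], it neglects fluctuations that are as large as the mean field at the crossover length. Later renormalization group arguments [4,5] and Monte Carlo calculations [6] nevertheless favored $R_c=0$. For Ising interchain exchange, order at any coupling was predicted from a Luttinger model analysis in Ref. [7]. None of these arguments is a proof.

The rigorous results concern other regimes. Infrared bounds give Néel order when a sum rule is satisfied with a numerical margin [8,9], and that margin is lost as $R\to0$. The isotropic $S=1/2$ square lattice was settled only recently, with computer assistance [10]. Order for nearly uniform couplings in three dimensions is proved in Ref. [11]. For a single chain, Aizenman and Nachtergaele [12] proved that either translation symmetry is broken or $\sum_x|x|\,G(x,0)=\infty$. Theorem 2 is in the spirit of that dichotomy, but it removes the first alternative and applies to a chain coupled to all the others.

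### B. Infrared Bounds

Rotate the spins on one sublattice by $\pi$ about the second spin axis. Each chain bond becomes $-S^1S^{1\prime}-(iS^2)(iS^2)'-\sigma\sigma'$, and all the matrices involved are real. Hence $H$ is reflection positive across planes that bisect chain bonds. Such planes cut no interchain bond. The Gaussian domination theorem of Dyson, Lieb and Simon [8] then states that, for any real $u_r$ and any $K$,

$$
\operatorname{Tr}\exp\Big\{-\beta\Big[H-\sum_ru_r(\sigma_r-\sigma_{r+e})\Big]\Big\}\le Z\exp\Big(\frac\beta2\sum_ru_r^2\Big).
\tag{2.1}
$$

Here $e$ is a unit step along the chains and $Z=\operatorname{Tr}e^{-\beta H}$.

In cases (a) and (b), $H$ is also reflection positive across planes between chains. For the power law this holds because $|y|^{-s}$ is a positive superposition of exponentials [13]. The static susceptibility $\chi(k,q)$ of $\sigma$, at wave vector $k$ along the chains and $q$ across them, therefore obeys [8,13]

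$$
\chi(k,q)\le\min\Big\{\frac1{2-2\cos k},\ \frac1{R\,E(q)}\Big\},\qquad E(q)=\sum_yK(y)(1-\cos q\cdot y).
\tag{2.2}
$$

We have $E(q)\ge c|q|^2$ in case (a) and $E(q)\ge c|q|$ in case (b).

We also need an elementary inequality. For real $f$, let $B=\sum_rf_r\sigma_r$ and $F_B(\tau)=\langle B(\tau)B\rangle$. This function is nonnegative and convex on $[0,\beta]$. Its slope at zero is $-\frac12\langle[B,[H,B]]\rangle\ge-C\sum f_r^2$. Hence for $0<t\le\beta$,

$$
\langle B^2\rangle\le\frac1t\int_0^tF_B(\tau)\,d\tau+Ct\sum_rf_r^2 .
\tag{2.3}
$$

*Proof of Theorem 1, given Theorem 2.* The case $T=0$ follows from $T>0$ by taking the limit at fixed $N$. If the theorem fails, there is therefore a sequence $\beta,N\to\infty$ along which $\langle\bar\sigma^2\rangle\to0$. Write

$$
\sum_{x=1}^L\sigma_{x,0}=L\bar\sigma+B_0+B_1,
$$

where $B_0$ contains the modes with $q=0$, $k\neq0$, and $B_1$ contains those with $q\ne0$. Then

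$$
\Gamma_{\beta,N}(L)\le CL^4\langle\bar\sigma^2\rangle+CL^2\langle B_0^2\rangle+CL\int_0^\beta F_{B_1}\,d\tau .
$$

By (2.2), $\int_0^\beta F_{B_0}\,d\tau\le CL^2N^{1-\nu}\le CL^2$. The coefficients of $B_0$ satisfy $\sum f_r^2\le LN^{-\nu}$. Applying (2.3) with $t$ arbitrarily large shows that $\langle B_0^2\rangle\to0$.

In both cases (a) and (b), Eq. (2.2) gives

$$
N^{-\nu}\sum_{q\ne0}\chi(k,q)\le C\ln\big(e+\min\{N,1/|k|\}\big).
$$

It follows that, for $L\geq2$,

$$
\Gamma(L)\le CL\int_{-\pi}^{\pi}\Big|\sum_{x=1}^Le^{ikx}\Big|^2\ln(e+1/|k|)\,dk\le CL^2\ln L .
$$

This contradicts Theorem 2. ∎

### C. Fluctuation Argument

The idea behind Theorem 2 is as follows. Ising exchange conserves $S^z$ on each chain separately, so each chain carries a height function in space-time. The height changes when the sign of a cluster of correlated spins is reversed, and $\Gamma(L)$ measures the mean square length of these clusters.

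A cluster that shifts the height across a box of side $L$ must have length at least of order $L$. This alone is too weak to contradict (2.2). However, the height gradients obey a Gaussian bound, which makes a smooth step too costly for the number of ways it can be placed. The steps must therefore be rough, and longer than $L$ by a factor exceeding any power of $\ln L$.

If $\Gamma(L)\le CL^2\ln^AL$, such steps are so rare that the height has bounded fluctuations. For half-odd-integer spin this forces period doubling, which the Lee–Yang theorem forbids when spin correlations decay.

Several ingredients are borrowed. The cluster representation is that of Ref. [12], with Ising bonds added. The link between bounded fluctuations and period doubling is due to Aizenman, Goldstein and Lebowitz [14]. The use of improbable straight runs to prove that random curves are long is due to Aizenman and Burchard [15]. The factorization of uncorrelated Lee–Yang variables goes back to Newman [16]. The new element is Lemma 3, which obtains roughness from a Gaussian bound alone, without monotonicity or independence.

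## III. ESTIMATES AND PROOFS

We first bound height fluctuations in terms of $\Gamma$, for any spin. The assumption that $S$ is half-odd-integer enters only in the last step. In this section $L$ is a power of two and $\beta,N>4L$.

### A. Clusters and heights

Represent each spin by the symmetric states of $2S$ constituents of spin $1/2$. Let $s=\pm\frac12$ be the contribution of a constituent to $\sigma$. In the rotated basis, a pair of constituents on a chain bond contributes $\frac14-\frac12\mathcal B$ to $H$, where

$$
\langle t,t'|\mathcal B|s,s'\rangle=\delta_{ss'}\delta_{tt'} .
$$

A pair on an interchain bond contributes $\frac14RK-\frac12RK\,\delta_{ss'}$.

Expanding $\operatorname{Tr}e^{-\beta H}$ produces random diagrams. Each constituent has a vertical strand of length $\beta$, and three kinds of object are added.

- *Bridges* occur at Poisson rate $1/2$ on each pair along a chain bond. A bridge cuts the two strands, joins the two lower ends, and joins the two upper ends.
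- *Wires* occur at rate $RK/2$ on each interchain pair. A wire ties the two strands together.
- At time zero the constituents at each site are permuted uniformly at random.

The connected components are called clusters. A diagram is weighted by $2^{\#\text{clusters}}$. Given the diagram, each cluster $\mathcal C$ receives an independent fair sign $\epsilon_{\mathcal C}$, and its strands carry $s=\epsilon_{\mathcal C}/2$. Correlations of $\sigma$ are expectations $\mathbb E$ in this measure. In particular, $4G$ is the expected number of pairs of strands, one at each of the two points, that lie in the same cluster. Thus $G\ge0$, and the same holds between different chains.

Now consider the chain $y=0$. Use coordinates $z=(z_1,z_2)$, with site $x$ at $z_1=x-\frac12$ and $z_2=\tau$. Let $Q=[0,L]^2$. The height $h(z)$ is the piecewise constant function that jumps by $S^z_x(\tau)$ across the line of site $x$. It also jumps by $\pm1$ across the unit horizontal segment of a bond at which a unit of $S^z$ hops. Since $S^z$ is conserved along the chain, $h$ is well defined up to a constant. Moreover

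$$
h=\text{const}+\tfrac12\sum_{\mathcal C}\epsilon_{\mathcal C}\,\varphi_{\mathcal C},
\tag{3.1}
$$

where each $\varphi_{\mathcal C}$ is integer valued and depends only on the diagram.

Let $a_{\mathcal C}$ be the length of the strands of $\mathcal C$ in $Q$, and let $b_{\mathcal C}$ be the number of bridges meeting $Q$ that touch $\mathcal C$. The total variation of $\varphi_{\mathcal C}$ on $Q$ is at most $V_{\mathcal C}=a_{\mathcal C}+2b_{\mathcal C}$.

**Lemma 1.** *We have*

$$
\mathbb E\sum_{\mathcal C}V_{\mathcal C}^2\le C\big[L^2+\Gamma_{\beta,N}(2L)\big],\qquad \mathbb E\Big(\sum_{\mathcal C}V_{\mathcal C}\Big)^4\le CL^8 .
$$

*Proof.* By definition, $\mathbb E\sum a_{\mathcal C}^2=4\Gamma_{\beta,N}(L)$.

Inserting a bridge increases the number of clusters by at most one. By the insertion formula for Poisson processes, the factorial moments of the number of bridges are therefore bounded by those of a Poisson process of twice the rate. This gives the second inequality.

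If two distinct bridges touch the same cluster, then after both are removed a strand at one is still connected to a strand at the other. The insertion formula bounds the expected number of such pairs by $C\Gamma_{\beta,N}(2L)$. Coincident pairs contribute at most $CL^2$. ∎

### B. Gaussian bound on the height

Extend functions on $Q$, by reflection in its sides, to the torus $\mathbb T$ of side $2L$. Write $\tilde h(z)=\frac12\int_{-1}^1h(z+te_1)\,dt$.

**Lemma 2.** *For Lipschitz $g$ on $\mathbb T$ with $|g|\le1$, and for $i=1,2$,*

$$
\mathbb E\exp\int_{\mathbb T}g\,\partial_i\tilde h\le\exp\Big(C\int_{\mathbb T}g^2\Big).
$$

*Proof.* For $i=1$ the exponent on the left is

$$
\sum_{x=1}^{L-1}\int_0^Lu_x(\tau)\,(S^z_x+S^z_{x+1})(\tau)\,d\tau .
$$

For $i=2$ it is a sum of terms $\pm v_x(\tau)$, one for each hop, with the sign given by the direction of the hop. The functions $u$ and $v$ are signed sums of four local averages of $g$. They are bounded, and $\sum_x\int u_x^2$ and $\sum_x\int v_x^2$ are at most $C\int g^2$.

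In both cases the expectation is $Z^{-1}$ times the trace of the time-ordered exponential of a modified Hamiltonian $H(\tau)$. In the first case a field is added. In the second, the two hopping terms on bond $x$ are multiplied by $e^{\pm v_x(\tau)}$.

Divide $[0,\beta]$ into $n$ steps. Apply Hölder's inequality for Schatten norms, together with $\|e^X\|_n\le\|e^{\operatorname{Re}X}\|_n$, where $\operatorname{Re}X=(X+X^\dagger)/2$ ([17], Theorem IX.3.1). As $n\to\infty$, the logarithm of the expectation is bounded by

$$
\frac1\beta\int_0^\beta\ln\frac{\operatorname{Tr}e^{-\beta\operatorname{Re}H(\tau)}}{Z}\,d\tau .
$$

For $i=1$, use (2.1) and $S^z_x+S^z_{x+1}=\pm(\sigma_x-\sigma_{x+1})$. For $i=2$, use

$$
\|\operatorname{Re}H(\tau)-H\|\le C\sum_x(\cosh v_x-1)\le C\sum_xv_x^2 . \qquad∎
$$

### C. Length of a step

For a function $\varphi$ on $Q$, let $V(\varphi)$ be its total variation, and put

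$$
\operatorname{osc}\varphi=L^{-2}\min_{a}\int_Q|\varphi-a| .
$$

The Poincaré inequality gives $\operatorname{osc}\varphi\le CV(\varphi)/L$. The next lemma improves this for differences of typical heights.

**Lemma 3.** *There is $c>0$ such that the following holds for large $L$, with $\omega=\exp(c\ln L/\ln\ln L)$. There is a set $\mathcal G$ of height functions, with $\mathbb P(h\notin\mathcal G)\le\exp(-L^{1/8})$, such that if $h,h'\in\mathcal G$ and $\varphi=h-h'$ is integer valued, then*

$$
\operatorname{osc}\varphi\le C\Big[\frac{V(\varphi)}{L\omega}+L^{-1/8}\Big].
\tag{3.2}
$$

*Proof.* We work on $\mathbb T$, and all mesh sizes are powers of two. Let $b$ be the power of two with $\ln L\le b<2\ln L$. We will choose a power of two $M\ge4$ and then an integer $I$, both independent of $L$. Constants in Steps 1–5 do not depend on $M$ or $I$.

*Step 1: coarse graining.* Define

$$
\Omega_w=\frac1w\max_{i}\sup_{|t|\le w}\|\varphi(\cdot+te_i)-\varphi\|_1 .
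$$

Then $\Omega_w\le4V(\varphi)$, and $\Omega_w$ does not increase when $w$ is doubled.

Let $\psi$ equal an integer median of $\varphi$ on each cell of mesh $w$. A median minimizes the $L^1$ deviation on its cell. Comparing points in the same or adjacent cells gives

$$
\|\varphi-\psi\|_1\le C_1w\,\Omega_w,\qquad V(\psi)\le C_1\Omega_w ,
\tag{3.3}
$$

with an absolute constant $C_1\ge1$, the variation of $\psi$ being taken over $\mathbb T$. The Poincaré inequality for $\psi$ now yields

$$
\operatorname{osc}\varphi\le C\,\Omega_w/L .
\tag{3.4}
$$

*Step 2: the set $\mathcal G$.* Fix $\ell\in[L^{1/2},L^{3/4}]$ and an integer $n\ge L^{1/8}$, and put $\rho=\ell/M$. Let $\theta_p$, for $p\in\ell\mathbb Z^2$, be the bilinear hat functions of mesh $\ell$. They are nonnegative and sum to one.

Let $P$ be a union of at most $n/b$ polygonal paths, with at most $n$ segments in all. The vertices must lie in $\rho\mathbb Z^2$ and each segment must have length at most $2\ell$. Let $\zeta_P$ equal one within distance $3\rho$ of $P$, vanish beyond distance $4\rho$, and be linear in the distance in between. Define $\mathcal F(\ell,n)$ as the family of all functions

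$$
g=\zeta_P\sum_p(\pm\theta_p).
$$

We count this family.

- The starting points of the paths can be chosen in at most $(2L)^{2n/b}\le e^{Cn}$ ways.
- The numbers of segments in the paths can be chosen in at most $2^{n+1}$ ways.
- Each further vertex can be chosen in at most $CM^2$ ways.
- Only $Cn$ of the signs affect $g$.

Hence $|\mathcal F(\ell,n)|\le\exp(C_2n\ln M)$. Every member has $|g|\le1$ and $\int g^2\le Cn\ell^2/M$.

Put $c_1=1/(30C_1)$. Apply Lemma 2 to $\pm\lambda g$, with $\lambda$ a small multiple of $M/\ell$. Markov's inequality gives

$$
\mathbb P\Big(\Big|\int g\,\partial_i\tilde h\Big|\ge c_1n\ell\Big)\le2e^{-c_2nM}.
$$

Fix $M$ so that $c_2M\ge C_2\ln M+2$. Let $\mathcal G$ consist of the heights for which

$$
\Big|\int g\,\partial_i\tilde h\Big|<c_1n\ell
\tag{3.5}
$$

holds for both $i$, all admissible $\ell$ and $n$, and all $g\in\mathcal F(\ell,n)$. A union bound gives the stated probability.

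We claim that for $h,h'\in\mathcal G$, whenever $w\ge L^{1/2}$ and $W=b^{I+2}w\le L^{3/4}$,

$$
\Omega_w\ge L^{7/8}\quad\Longrightarrow\quad\Omega_W\le\tfrac12\Omega_w .
\tag{3.6}
$$

To prove this, write $\Lambda=\Omega_w$ and suppose that $\Omega_W>\Lambda/2$.

*Step 3: a scale on which the contours are straight.* Since $\psi$ is integer valued, the boundaries of its level sets are closed oriented curves $\gamma$, of total length at most $C_1\Lambda$. For continuous $f$,

$$
\int f\,\partial_i\psi=\pm\sum_\gamma\int_\gamma f\,dz_{3-i}.
$$

Parametrize each curve by arc length, and hold it at its endpoint afterwards. Let $\gamma_j$ be its piecewise linear interpolation with parameter mesh $\ell_j=b^jw$. The velocities $\dot\gamma_j$ are orthogonal projections of $\dot\gamma$ onto nested subspaces of $L^2$. Therefore

$$
\sum_j\sum_\gamma\|\dot\gamma_j-\dot\gamma_{j+1}\|_2^2\le C_1\Lambda .
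$$

Also, each curve satisfies $\ell_j\le|\gamma|<\ell_{j+2}$ for at most two values of $j$. So there is $j\in\{1,\dots,I\}$ with

$$
\sum_\gamma\|\dot\gamma_j-\dot\gamma_{j+1}\|_2^2+\sum_{\ell_j\le|\gamma|<\ell_{j+2}}|\gamma|\le\frac{3C_1\Lambda}{I}.
\tag{3.7}
$$

Set $\ell=\ell_{j+1}$, $\rho=\ell/M$ and $n=\lceil2C_1\Lambda/\ell\rceil$. Then $n\ge L^{1/8}$ and $n\ell\le3C_1\Lambda$. Call a curve *long* if $|\gamma|\ge b\ell$, *short* if $|\gamma|<\ell/b$, and *medium* otherwise.

Let $P$ consist of the polygons $\gamma_{j+1}$ of the long curves, with vertices rounded to $\rho\mathbb Z^2$. This $P$ is admissible in Step 2.

On a mesh interval $J$ of length $\ell$, the curves $\gamma_j$ and $\gamma_{j+1}$ agree at the ends. Their distance is thus at most $(\ell\int_J|\dot\gamma_j-\dot\gamma_{j+1}|^2)^{1/2}$. By (3.7), the intervals on which this exceeds $\rho$ have total length at most $3C_1M^2\Lambda/I$. On all other intervals a long curve stays within $\ell/b+2\rho\le3\rho$ of $P$, for large $L$. There $\zeta_P=1$.

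*Step 4: the gradient is visible on that scale.* Put $U_i=\sum_p|\int\theta_p\,\partial_i\varphi|$. Integration by parts shows that $\int\theta_p\,\partial_1\varphi$ equals $\ell$ times the difference of two adjacent local averages of $\varphi$. These averages have uniform weight on an interval of length $\ell$ in $z_1$, and hat weight in $z_2$.

Assign each average to the corresponding $\ell\times\ell$ cell. The resulting piecewise constant function has variation $U_1$ in the first direction. It differs from $\varphi$ by at most $C\ell\Lambda$ in $L^1$. The same holds in the second direction, so

$$
\Omega_W\le\max_iU_i+C\ell\Lambda/W\le\max_iU_i+C\Lambda/b .
$$

For large $L$ there are therefore an index $i$ and a function $\Theta=\sum_p(\pm\theta_p)$ with $\int\Theta\,\partial_i\varphi\ge\Lambda/3$.

*Step 5: the gradient lies near $P$.* Let $g=\zeta_P\Theta\in\mathcal F(\ell,n)$ and $f=\Theta-g$. Both are bounded by one and have Lipschitz constant at most $C/\rho$. We estimate $\int f\,\partial_i\varphi$.

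- By (3.3), replacing $\varphi$ by $\psi$ costs at most $Cw\Lambda/\rho\le CM\Lambda/b^2$.
- By Step 3, the long curves contribute at most $3C_1M^2\Lambda/I$.
- By (3.7), the medium curves contribute at most $3C_1\Lambda/I$.
- A short curve is closed and contractible, so it contributes at most $C|\gamma|^2/\rho$. Together these give at most $CM\Lambda/b$.

Choose $I$ to be a large multiple of $M^2$. Then $\int g\,\partial_i\varphi\ge\Lambda/4$ for large $L$. Since $\|\varphi-\tilde\varphi\|_1\le w\Lambda$, we also have $\int g\,\partial_i\tilde\varphi\ge\Lambda/5$.

On the other hand, (3.5) applied to $h$ and $h'$ gives $\int g\,\partial_i\tilde\varphi<2c_1n\ell\le\Lambda/5$. This contradiction proves (3.6).

*Step 6: iteration.* Between $L^{1/2}$ and $L^{3/4}$ there is room for at least $c\ln L/\ln\ln L$ successive applications of (3.6). Either some $\Omega_w$ is below $L^{7/8}$, or the last one is at most $4V(\varphi)/\omega$. In both cases (3.4) gives (3.2). ∎

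### D. Fluctuations of block spins

Let $f$ be supported in $Q$, with $\int f=0$ and $|f|\le C/L^2$. Independence of the signs in (3.1) gives

$$
\mathbb E\Big(\int fh\Big)^2=\frac14\,\mathbb E\sum_{\mathcal C}\Big(\int f\varphi_{\mathcal C}\Big)^2\le C\,\mathbb E\sum_{\mathcal C}(\operatorname{osc}\varphi_{\mathcal C})^2 .
$$

Let $h^{\mathcal C}$ be the height obtained by reversing $\epsilon_{\mathcal C}$. Then $h-h^{\mathcal C}=\pm\varphi_{\mathcal C}$. Given the diagram, $h^{\mathcal C}$ has the same law as $h$.

Suppose first that $h$ and $h^{\mathcal C}$ both lie in $\mathcal G$. The relative isoperimetric inequality in a square, applied to each level set of the integer valued function $\varphi_{\mathcal C}$, gives $\operatorname{osc}\varphi_{\mathcal C}\le CV_{\mathcal C}^2/L^2$. If the first term in (3.2) is the larger, square (3.2). Otherwise, multiply (3.2) by the isoperimetric bound. Since $\omega\le L^{1/8}$ for large $L$, both cases give

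$$
(\operatorname{osc}\varphi_{\mathcal C})^2\le\frac{CV_{\mathcal C}^2}{L^2\omega}.
$$

For the remaining clusters, use the Poincaré inequality and the equality of laws. Their contribution is at most

$$
CL^{-2}\,\mathbb E\Big[\mathbf 1_{h\notin\mathcal G}\sum_{\mathcal C}V_{\mathcal C}^2\Big]\le CL^2e^{-L^{1/8}/2},
$$

by the Schwarz inequality and Lemma 1. Altogether, for large $L$,

$$
\mathbb E\Big(\int fh\Big)^2\le\frac C{\omega(L)}\Big[1+\frac{\Gamma_{\beta,N}(2L)}{L^2}\Big].
\tag{3.8}
$$

For the finitely many smaller $L$, the left side is bounded by Lemma 1.

From now on suppose, contrary to Theorem 2, that

$$
\Gamma(L)\le CL^2\ln^AL\qquad(L=2,4,8,\dots).
\tag{3.9}
$$

Pass to a subsequence along which the equal-time law of $(S^z_{x,0})_x$ converges. The limit is a stationary sequence $(X_x)_{x\in\mathbb Z}$.

Let $h_L(x)$ be the average of $h$ over $[x,x+L]\times[0,L]$. The difference $h_1(x)-h(x,0^+)$ has bounded second moment. Inequality (3.8), on a square of side $2L$, applies to $h_L(x)-h_{2L}(x)$. It also applies to $h_L(n)-h_L(0)$ when $n\le L$.

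Now $h(n,0^+)-h(0,0^+)=\sum_{x=1}^nS^z_{x,0}$. Telescoping over scales at both endpoints gives

$$
\sup_n\Big\|\sum_{x=1}^nX_x\Big\|_2\le C+C\sum_{k\ge k_0}\Big(\frac{k^A}{\omega(2^k)}\Big)^{1/2}<\infty .
\tag{3.10}
$$

The series converges because $\omega(2^k)\ge\exp(ck/\ln k)$.

Assumption (3.9) also forces equal-time correlations to decay. Apply (2.3) to $B=\sum_{x=1}^L\sigma_{x,0}$ with $t=\sqrt L$. Since $\Gamma_{\beta,N}(L)\ge L\int_0^{L/2}F_B\,d\tau$, the limit of $\langle B^2\rangle$ is $O(L^{3/2})$.

The limiting function $G(x,0)$ is nonnegative, so its Cesàro mean vanishes. We can therefore choose $x_n\to\infty$ with

$$
\sum_{|j|\le n}G(x_n+j,0)\longrightarrow0 .
\tag{3.11}
$$

### E. The Lee–Yang theorem and period doubling

The function $\Phi(t)=\langle\exp\sum_rt_r\sigma_r\rangle$ has no zeros when all $\operatorname{Re}t_r>0$. This is the equal-time form of the theorem of Asano and of Suzuki and Fisher [18,19], and we recall why it holds.

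Call a matrix $\mathcal M$ on the constituents *Lee–Yang* if $\sum\langle s'|\mathcal M|s\rangle e^{t\cdot s+t'\cdot s'}\ne0$ whenever all the $t,t'$ have positive real part. By Asano's contraction lemma [18] and Hurwitz's theorem, this property passes to products and limits, and to the trace with a field inserted, unless the function vanishes identically. Positivity excludes that here.

By the Trotter formula it suffices to check three two-body matrices, for $\lambda>0$. They are $1+\lambda\mathcal B$, $1+\lambda\,\delta_{ss'}$, and $1+\lambda\mathcal P$, where $\mathcal P$ is the exchange. Products of the last kind converge, after normalization, to the symmetrizer.

For $1+\lambda\mathcal B$, a zero would mean that

$$
\frac{\cosh\frac{t_1+t_1'}2\,\cosh\frac{t_2+t_2'}2}{\cosh\frac{t_1+t_2}2\,\cosh\frac{t_1'+t_2'}2}=-\lambda .
$$

The left side is the cross ratio of the pair $e^{t_1},e^{t_2'}$ outside the unit disk and the pair $-e^{-t_2},-e^{-t_1'}$ inside it. It is negative only if the two pairs interlace on a circle, which is impossible. The matrix $1+\lambda\mathcal P$ gives the same expression with the variables renamed. For $1+\lambda\,\delta_{ss'}$, a zero would make $\tanh\frac{t_1+t_1'}2\tanh\frac{t_2+t_2'}2$ negative, although both factors have positive real part.

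By Hurwitz's theorem the zero-free property passes to marginals and to weak limits.

**Lemma 4.** *For each $m$, the blocks $(X_j)_{|j|\le m}$ and $(X_{x_n+j})_{|j|\le m}$ are asymptotically independent.*

*Proof.* Take any subsequential limit of the joint law of the corresponding staggered variables, and let $\Phi(t,t')$ be its generating function. It is even, and it has no zeros when all real parts are positive. By (3.11), $\partial_a\partial'_b\Phi(0,0)=0$ for all indices $a,b$.

As a function of $t_a$, $\Phi$ is $e^{-S't_a}$ times a polynomial of degree $2S'$ in $e^{t_a}$. Here $S'$ is the largest value taken by that variable. The leading coefficient is nonzero by Hurwitz's theorem, and the roots $\xi$ lie in the closed unit disk. Each root contributes $\frac12(e^{t_a}+\xi)/(e^{t_a}-\xi)$ to $\partial_a\ln\Phi$. Hence $\operatorname{Re}\partial_a\ln\Phi\ge0$ when all real parts are positive. By continuity the same holds at nearby boundary points of that region around the origin.

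We use the following fact. Let $u$ be analytic near the origin, with $\operatorname{Re}u\ge0$ where the real parts of its arguments are positive. If $\operatorname{Re}u(0)=0$ and $\nabla u(0)=0$, then $u$ is constant. To see this, restrict $u$ to a complex line spanned by a positive vector. A leading term of degree at least two cannot have nonnegative real part throughout a half plane.

Apply this fact first to $t\mapsto\partial'_b\ln\Phi(t,0)$. It shows that this function vanishes identically.

Next fix a small imaginary $t$, and put $u(t')=\partial_a\ln\Phi(t,t')$. Since $\Phi$ is even, $u(0)$ is imaginary. By the previous step, $\nabla u(0)=0$. Hence $u$ is constant.

All mixed derivatives of $\ln\Phi$ thus vanish for small imaginary $t$. By analyticity they vanish near the origin, and $\Phi$ factorizes. ∎

*Proof of Theorem 2.* Let $\mathcal T$ be the shift operator on $L^2$ of the stationary sequence $X$. By Lemma 4 and approximation by functions of finitely many variables,

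$$
\mathbb E\big[\bar Y\,\mathcal T^{x_n}Y\big]\longrightarrow|\mathbb EY|^2\qquad\text{for every }Y\in L^2 .
\tag{3.12}
$$

By (3.10), the averages $-\frac1n\sum_{m=1}^n\sum_{k=0}^{m-1}\mathcal T^kX_0$ are bounded in $L^2$. Any weak limit point $u$ satisfies $\mathcal Tu-u=X_0$.

Put $Y=e^{2\pi iu}$. Since $X_0$ takes half-odd-integer values, $\mathcal TY=-Y$. Thus $\mathbb EY=0$, while the left side of (3.12) has modulus one for every $n$. This contradiction shows that (3.9) is impossible. ∎

To conclude, weakly coupled chains of half-odd-integer spin order at infinitesimal Ising coupling in cases (a) and (b), as chain mean field theory predicts. The proof gives no estimate of $m_0$ or $T_0$. In the nearest-neighbor plane the infrared bound allows $\Gamma(L)$ to grow like $L^3$, which is beyond the reach of Lemma 3, so there we obtain an infinite susceptibility but not long range order. Transverse interchain exchange removes the conservation law that defines the height. A proof of $R_c=0$ for the fully isotropic model of Ref. [1] will need a substitute for that conservation law.
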